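\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}{Observation}
\newcommand{\eps}{\varepsilon}

\title{The Goldberg--Seymour bound for quasi-line graphs, and asymptotically optimal colouring of claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
King and Reed proved that every quasi-line graph satisfies $\chi\le\chi_f+3\sqrt{\chi_f}$. We prove the best possible bound $\chi\le\max\{\omega+1,\lceil\chi_f\rceil\}$, which extends the Goldberg--Seymour theorem from line graphs to quasi-line graphs and gives $\chi\le\chi_f+1$. Such a colouring can be found in polynomial time. We also prove King and Reed's conjecture that every claw-free graph can be coloured with $(1+o(1))\chi$ colours in polynomial time.
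\end{abstract}

\section{Introduction}

The chromatic number $\chi(G)$ is hard to compute, so it is natural to ask when it is close to its linear programming relaxation. A {\em fractional $k$-colouring} of $G$ gives nonnegative weights, of total $k$, to the stable sets of $G$ (including the empty set), so that the sets containing any given vertex have total weight $1$. The least possible $k$ is the {\em fractional chromatic number} $\chi_f(G)$. We always have $\omega(G)\le\chi_f(G)\le\chi(G)$, where $\omega$ is the clique number.

For line graphs of multigraphs the question is settled. Kahn \cite{kahn} showed that $\chi\le(1+o(1))\chi_f$, and Sanders and Steurer \cite{ss} achieved $\chi_f+O(\sqrt{\chi_f})$ in polynomial time. Chen, Jing, and Zang \cite{cjz} then proved the Goldberg--Seymour conjecture:

\begin{theorem}[\cite{cjz}]\label{thm:gs}
The line graph $L(H)$ of a loopless multigraph $H$ satisfies
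$\chi(L(H))\le\max\{\Delta(H)+1,\lceil\chi_f(L(H))\rceil\}$.
\end{theorem}

Chen, Hao, Yu, and Zang \cite{chyz} give a polynomial-time algorithm that attains this bound; see also Jing \cite{jing}.

A vertex is {\em bisimplicial} if its neighbourhood is the union of two cliques, and a graph is {\em quasi-line} if all its vertices are bisimplicial. These graphs lie between line graphs and claw-free graphs. To our knowledge, the best bound on their chromatic number in terms of $\chi_f$ is that of King and Reed:

\begin{theorem}[\cite{kr}]\label{thm:kr}
There is a polynomial-time algorithm that colours a quasi-line graph $G$ with at most $\chi_f(G)+3\sqrt{\chi_f(G)}$ colours.
\end{theorem}

Using Theorem \ref{thm:gs} in their proof improves only the constant $3$, because a rounding step costs on the order of $\sqrt\omega$ colours before any line graph is coloured. We give a reduction to line graphs that costs no colours at all.

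\begin{theorem}\label{thm:main}
Every quasi-line graph $G$ satisfies
$$\chi(G)\le\max\{\omega(G)+1,\lceil\chi_f(G)\rceil\}.$$
\end{theorem}

\begin{theorem}\label{thm:algo}
A colouring attaining the bound of Theorem \ref{thm:main} can be found in polynomial time.
\end{theorem}

Thus $\chi\le\chi_f+1$, and whenever $\chi_f>\omega$ we have $\chi=\lceil\chi_f\rceil$ and the colouring is optimal. The additive $1$ is needed for arbitrarily large $\omega$: if each edge of the Petersen graph is replaced by an odd number $t$ of parallel edges, then the line graph has $\omega=\chi_f=3t$ and $\chi=3t+1$. Moreover, deciding between $\omega$ and $\omega+1$ is NP-hard \cite{holyer}.

For claw-free graphs the ratio $\chi/\chi_f$ need not tend to $1$; it equals $6/5$ for the join of any number of $5$-cycles. King and Reed \cite{kr} conjectured that an asymptotically optimal colouring can nevertheless be found efficiently. We prove their conjecture.

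\begin{theorem}\label{thm:claw}
There is a deterministic polynomial-time algorithm that colours any claw-free graph $G$ with $(1+o(1))\chi(G)$ colours, where $o(1)\to0$ as $\chi(G)\to\infty$.
\end{theorem}

Only Theorem \ref{thm:algo} uses the preprint \cite{chyz}, and Theorem \ref{thm:claw} does not use Theorem \ref{thm:gs}.

We outline the proof of Theorem \ref{thm:main} in Section \ref{sec:sketch} and give the details in Sections \ref{sec:overlap} and \ref{sec:proof}. Section \ref{sec:algo} proves Theorem \ref{thm:algo} and reduces Theorem \ref{thm:claw} to a lemma about graphs with stability number $\alpha\le3$, which is proved in Section \ref{sec:three}. First we state the decomposition theorems that we need.

\subsection{The structural background}

\subsubsection{Strips}

A {\em strip} $(S,X,Y)$ is a graph $S$ with two disjoint, possibly empty, cliques $X$ and $Y$, called its {\em ends}. The strip is {\em glued into} $G$ if $G$ arises from the disjoint union of $S$ and a graph $R$ by making $X$ complete to a set $X^*\subseteq V(R)$, making $Y$ complete to a set $Y^*\subseteq V(R)$, and possibly making $X$ complete to $Y$. To {\em replace} the strip is to carry out the same construction with another strip $(S',X',Y')$ such that $|X'|=|X|$ and $|Y'|=|Y|$.

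\subsubsection{Quasi-line graphs}

A {\em circular interval graph} is given by a set of points on a circle and a set of arcs, two points being adjacent when some arc contains both. Using a line and intervals instead gives a {\em linear interval graph}. Such a graph is perfect, and each of its maximal cliques consists of consecutive vertices. In a {\em linear interval strip}, $S$ is a linear interval graph, and $X$ and $Y$ are an initial and a final segment of its vertices.

Let $H$ be a directed multigraph, possibly with loops. Give each edge $e$ either a linear interval strip $(S_e,X_e,Y_e)$ or a single vertex. In the second case $e$ is {\em trivial}, and both $X_e$ and $Y_e$ consist of that vertex. Take the disjoint union of these graphs. For each $x\in V(H)$, turn the union of the sets $X_e$ with $e$ leaving $x$ and the sets $Y_e$ with $e$ entering $x$ into a clique, the {\em hub clique} $C_x$. The result is a {\em composition of linear interval strips}, and each of its strips is glued into it.

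Disjoint cliques $A,B$ form a {\em nonlinear homogeneous pair} if $A\cup B$ contains an induced $4$-cycle and every other vertex is complete or anticomplete to $A$, and complete or anticomplete to $B$. We use Chudnovsky and Seymour's structure theorem \cite{cssurvey,cs7} in the form given in \cite[Theorem 5]{kr}.

\begin{theorem}\label{thm:structure}
If a connected quasi-line graph has no nonlinear homogeneous pair and is not a circular interval graph, then it is a composition of linear interval strips.
\end{theorem}

The composition can be found in polynomial time \cite{ck,fos,hmlw}; see \cite[\S6.1]{kr}.

\subsubsection{Claw-free graphs}

A strip glued into $G$ is {\em attached} if $S$ is an induced subgraph of $G$ and $X^*,Y^*$ are cliques. We need the following part of the decomposition theorem of Faenza, Oriolo, and Stauffer.

\begin{theorem}[\cite{fos}]\label{thm:fos}
In a claw-free graph one can find, in polynomial time, vertex-disjoint attached strips of stability number at most three that together contain every vertex that is not bisimplicial.
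\end{theorem}

These are the {\em hyper-line strips} of \cite{fos}, except that we count a component with $\alpha\le3$ as a strip with empty ends.

\section{An outline of the proof}\label{sec:sketch}

The {\em overlap} of a colouring on a strip is the number of colour classes that meet both ends. For a fractional colouring it is the total weight of these classes. As King and Reed \cite{kr} observed, the rest of the graph is sensitive to nothing else.

\begin{observation}\label{obs}
Let $G'$ arise from $G$ by replacing $(S,X,Y)$ with $(S',X',Y')$. Suppose that $G$ has a $k$-colouring with overlap $w$ on $S$, and that $S'$ has a $k$-colouring with overlap $w$. Then $G'$ has a $k$-colouring that agrees with the first one outside the strip. The same holds for fractional $k$-colourings.
\end{observation}

\begin{proof}
In either colouring, the classes meeting both ends, only the first, only the second, and neither have total weights $w$, $|X|-w$, $|Y|-w$, and $k-|X|-|Y|+w$. Pair off classes of the same kind, splitting weights in the fractional case. In each class of $G$, exchange the part in $S$ for the partner class of $S'$.
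\end{proof}

King and Reed fix one overlap for each strip, and pay to make it an integer. We instead keep the whole range of possible overlaps and let Theorem \ref{thm:gs} choose among them. This works because the range has integer endpoints.

\begin{lemma}\label{lem:interval}
Let $(S,X,Y)$ be a linear interval strip and let $k\ge\omega(S)$ be an integer. There are integers $l\le u$ such that every fractional $k$-colouring of $S$ has overlap in $[l,u]$, and every integer in $[l,u]$ is the overlap of a $k$-colouring of $S$. These integers and colourings can be found in polynomial time.
\end{lemma}

Next we build a line graph with a prescribed range. (Strips have been replaced by line graph gadgets before, for the stable set problem \cite{ops,fos}.) Let $k,p,q,l,u$ be integers with
\begin{equation}\label{eq:param}
\max\{0,p+q-k\}\le l\le u\le\min\{p,q\}.
\end{equation}
Set $m=k-p-q+l$ if $l>0$, and $m=0$ if $l=0$. Take the multigraph on four vertices $x,y,a,b$ with edge multiplicities
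$$xa:\ u,\qquad xb:\ p-u,\qquad yb:\ q,\qquad ab:\ m.$$
The {\em gadget} $\Gamma(k,p,q,l,u)$ is its line graph, with the $p$ edges at $x$ and the $q$ edges at $y$ as ends.

\begin{lemma}\label{lem:gadget}
For every real $w\in[l,u]$ the gadget has a fractional $k$-colouring with overlap $w$, and an integer one if $w$ is an integer. For $j\ge0$, every $(k+j)$-colouring of the gadget has overlap in $[l-j,u]$.
\end{lemma}

Finally, the term $\Delta(H)+1$ in Theorem \ref{thm:gs} must not cost us a colour.

\begin{lemma}\label{lem:degree}
In Lemma \ref{lem:interval}, suppose that $k\ge\omega(S)+1$. Then (\ref{eq:param}) holds with $p=|X|$ and $q=|Y|$, and the vertices $a$ and $b$ have degree at most $k-1$.
\end{lemma}

\subsection{The easy cases}

Two known results dispose of the graphs that are not compositions. The first combines theorems of Niessen and Kind and of Shih and Hsu.

\begin{lemma}[\cite{nk,sh}]\label{lem:circular}
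Circular interval graphs satisfy $\chi=\lceil\chi_f\rceil$ and can be coloured optimally in polynomial time.
\end{lemma}

The second is due to King and Reed, building on Chudnovsky and Ovetsky \cite{co}.

\begin{lemma}[\cite{kr08}]\label{lem:pair}
Given a quasi-line graph $G$, in polynomial time one can either determine that it has no nonlinear homogeneous pair, or find a proper quasi-line subgraph $G'$ such that any $k$-colouring of $G'$ can be turned into a $k$-colouring of $G$ in polynomial time.
\end{lemma}

Passing to a subgraph increases neither $\omega$ nor $\chi_f$, and components can be coloured separately. So by Theorem \ref{thm:structure} it suffices to prove Theorems \ref{thm:main} and \ref{thm:algo} for compositions of linear interval strips.

\section{Overlaps of strips and gadgets}\label{sec:overlap}

To make the overlap a linear function, we split a strip into the vertices whose colours appear on $X$ and the remaining vertices.

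\begin{proof}[Proof of Lemma \ref{lem:interval}]
Let $p=|X|$, and write $z(K)=\sum_{v\in K}z_v$. Let $\Pi$ be the polytope of all $z\in[0,1]^{V(S)}$ such that $z_v=1$ for $v\in X$ and
$$|K|-(k-p)\le z(K)\le p\qquad\text{for every maximal clique $K$.}$$
Given a fractional $k$-colouring, let $z_v$ be the weight of the classes that contain $v$ and meet $X$. The classes meeting $X$ have total weight $p$ and the others have total weight $k-p$. Hence $z\in\Pi$, and the overlap is $z(Y)$. In particular $\Pi\ne\emptyset$, since $S$ is perfect.

Let $l$ and $u$ be the minimum and maximum of $z(Y)$ on $\Pi$. The maximal cliques and $Y$ are sets of consecutive vertices, so their incidence matrix is totally unimodular. Therefore $l$ and $u$ are integers, and for each integer $w\in[l,u]$ the nonempty polytope $\Pi\cap\{z(Y)=w\}$ has an integer vertex.

This vertex is the incidence vector of a set $W\supseteq X$ with $\omega(S[W])\le p$, $\omega(S-W)\le k-p$, and $|W\cap Y|=w$. Colour $S[W]$ with $p$ colours, all of which must appear on $X$, and colour $S-W$ with $k-p$ other colours. The overlap is $w$. The construction needs only linear programming and the colouring of interval graphs.
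\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gadget}]
Two edges of the multigraph are disjoint precisely if one is a copy of $xa$ and the other a copy of $yb$. So a colouring with overlap $w$ consists of $w$ such pairs together with singletons. It exists precisely if $0\le w\le u$, and it has $p+q+m-w$ nonempty classes. This number equals $k+l-w$ if $l>0$, and is at most $k$ if $l=0$. The claims about integer colourings follow, and convex combinations give the fractional colourings.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:degree}]
Both $l$ and $u$ are overlaps of $k$-colourings, which gives (\ref{eq:param}). Since $d(a)=u+m\le p-u+q+m=d(b)$, it suffices to bound $d(b)$. Take a $(k-1)$-colouring of $S$, with overlap $w\in[l,u]$. If $l=0$ then
$$d(b)=p+q-u\le p+q-w\le k-1.$$
If $l>0$ then $w>0$. Giving the unused $k$th colour to a vertex of $X$ whose colour appears on $Y$ produces a $k$-colouring with overlap $w-1$. Thus $l<u$, and $d(b)=k-(u-l)\le k-1$.
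\end{proof}

\section{Completing the proof}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a composition of linear interval strips over $H$, and let $k\ge\omega(G)+1$ be an integer. For each nontrivial edge $e$, take $l_e,u_e$ from Lemma \ref{lem:interval} and replace $S_e$ with $\Gamma(k,|X_e|,|Y_e|,l_e,u_e)$.

The resulting graph is the line graph of a loopless multigraph $H_k$. To obtain $H_k$ from $H$, substitute the multigraph of the gadget for each nontrivial edge $xy$, using new vertices $a,b$ and allowing $x=y$, and turn each trivial loop into a pendant edge. A vertex $x\in V(H)$ has degree $|C_x|\le\omega(G)$ in $H_k$. Together with Lemma \ref{lem:degree}, this gives $\Delta(H_k)\le k-1$.

Apply Observation \ref{obs} to one strip at a time, using Lemmas \ref{lem:interval} and \ref{lem:gadget}. We find that
\begin{itemize}
\item[(i)] a fractional $k$-colouring of $G$ yields a fractional $k$-colouring of $L(H_k)$;
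\item[(ii)] a $k$-colouring of $L(H_k)$ yields a $k$-colouring of $G$.
\end{itemize}
Now take $k=\max\{\omega(G)+1,\lceil\chi_f(G)\rceil\}$. By (i) and Theorem \ref{thm:gs}, $L(H_k)$ is $k$-colourable. By (ii), so is $G$.
\end{proof}

\section{Algorithmic considerations}\label{sec:algo}

\subsection{Colouring quasi-line graphs}

\begin{proof}[Proof of Theorem \ref{thm:algo}]
We may assume that $G$ is given as a composition of linear interval strips. We compute $\omega(G)$ by bipartite matching in the complement of each neighbourhood. For $k=\omega(G)+1,\omega(G)+2,\dots$ we construct $H_k$ and run the algorithm of \cite{chyz} on it, stopping when at most $k$ colours are used. By Section \ref{sec:proof} this happens no later than $k=\max\{\omega(G)+1,\lceil\chi_f(G)\rceil\}$. Step (ii) then colours $G$ in polynomial time.
\end{proof}

\subsection{Colouring claw-free graphs}

For the strips of Theorem \ref{thm:fos} we need an approximate substitute for Lemma \ref{lem:interval}. The {\em profile} of a colouring of a strip is the pair consisting of its number of nonempty classes and its overlap. In a running time $f(\eps)n^{O(1)}$, the exponent is always an absolute constant.

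\begin{lemma}\label{lem:list}
There is an algorithm that, given a rational $\eps>0$ and a claw-free strip $(S,X,Y)$ with $n$ vertices and $\alpha(S)\le3$, outputs in time $f(\eps)n^{O(1)}$ a list of colourings of $S$ with the following property. Every convex combination of profiles of colourings of $S$ is within $\eps n+n_0$, in both coordinates, of the profile of a listed colouring. Here $n_0$ depends only on $\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:claw}]
Let $n=|V(G)|$ and fix $\eps\in(0,1)$. We first show how to find a colouring with $(1+O(\sqrt\eps))\chi(G)$ colours in time $f(\eps)n^{O(1)}$, provided that $\chi(G)$ is large in terms of $\eps$. We try each $k\le n$ and keep the best proper colouring found, so we need only analyse $k=\chi(G)$.

Let $\eta=\lfloor4\eps k\rfloor$. Each strip $(S,X,Y)$ given by Theorem \ref{thm:fos} has at most $3k$ vertices, so Lemma \ref{lem:list} gives it a list with error at most $\eta$. Let $l_0$ and $u_0$ be the least and greatest overlaps of listed colourings with at most $k+\eta$ classes. Let $p=|X|$ and $q=|Y|$, and let $\nu$ be the size of a largest matching of non-edges between $X$ and $Y$. Set
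$$l=\max\{0,p+q-k,l_0-\eta\},\qquad u=\min\{\nu,u_0+\eta\}.$$
Every $k$-colouring of $S$ has overlap in $[l,u]$, so (\ref{eq:param}) holds. Replace the strips one at a time by their gadgets $\Gamma(k,p,q,l,u)$. The resulting graph $G'$ is $k$-colourable by Observation \ref{obs} and Lemma \ref{lem:gadget}.

We claim that $G'$ is quasi-line. Consider a single replacement in a claw-free graph. The new vertices are bisimplicial because $X^*$ and $Y^*$ are cliques. If $X$ is complete to $Y$, then $u=0$ and the new ends are also complete to each other; hence the other strips stay attached. The neighbourhood of an old vertex $v$ is unchanged up to isomorphism unless $v\in X^*\cap Y^*$ and $X$ is not complete to $Y$. In that case claw-freeness puts all neighbours of $v$ outside $S$ in $X^*\cup Y^*$, so $v$ is bisimplicial after the replacement. Thus the graph stays claw-free and bisimplicial vertices stay bisimplicial, which proves the claim.

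Theorem \ref{thm:kr} now gives a $(k+\eta)$-colouring of $G'$. Its overlap $w$ on a gadget lies in $[l-\eta,u]$, and so within $2\eta$ of $[l_0,u_0]$. Apply the property of the list to convex combinations of the two profiles defining $l_0$ and $u_0$. This gives a listed colouring of $S$ with at most $k+2\eta$ classes and overlap $w'$, where $|w-w'|\le3\eta$. We make the overlaps equal as follows.
\begin{itemize}
\item If $p\le\sqrt\eps k$, recolour $X$ with $p$ new colours and repeat exactly $w$ of these on $Y$. This is possible since $w\le\nu$.
\item If $p>\sqrt\eps k$, delete $|w-w'|\le12\sqrt\eps p$ vertices from $X$ and equally many from the corresponding end of the gadget. In the colouring with the larger overlap, delete vertices whose colours appear on the other end. In the other colouring, delete vertices whose colours do not.
\end{itemize}
Let $D$ be the set of vertices deleted from $G$. Observation \ref{obs} gives a colouring of $G-D$ with at most $k+2\eta+\sqrt\eps k$ colours. A vertex of $D\cap X$ has all its neighbours in $D$ inside the clique $X\cup X^*$. This clique has at most $k$ vertices and contains every end that it meets, so it has at most $12\sqrt\eps k$ vertices in $D$. We can therefore colour $D$ greedily with at most $12\sqrt\eps k$ further colours.

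It remains to remove the dependence on $\eps$. Say the procedure takes at most $f(\eps)n^c$ steps. Run it for $\eps=1/2,1/3,\dots,1/n$, abandoning each run after $n^{c+1}$ steps, and return the best colouring found (or any colouring if none is found). For each fixed $\eps$ in this sequence, the run finishes once $\chi(G)$ is large enough, because $n\ge\chi(G)$.
\end{proof}

\section{Strips with stability number at most three}\label{sec:three}

We now prove Lemma \ref{lem:list}. Colour classes of size two can be found by matching, so the difficulty lies with the {\em triads}, the stable sets of size three. We show that almost every triad in a colouring either lies in a piece of bounded size, or consists of a pair and a third vertex that can be chosen afterwards.

Throughout, $S$ is claw-free and $\alpha(S)\le3$. We write $u\perp v$, and call $u$ a {\em non-neighbour} of $v$, if $u$ and $v$ are distinct and nonadjacent. Our hypotheses give:
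\begin{equation}\label{eq:star}
\text{every vertex has one or two non-neighbours in every triad.}
\end{equation}

\subsection{A circular order on triads}

Two triads are {\em far} if no triad meets both. Far triads are disjoint, and by (\ref{eq:star}) the non-edges between them form a perfect matching. For disjoint triads $T_i=\{a_i,b_i,c_i\}$, write $i\to j$ if the non-edges between $T_i$ and $T_j$ are exactly $a_ib_j$, $b_ic_j$, and $c_ia_j$. The sequence $T_1,\dots,T_m$ is {\em cyclic} if $i\to j$ whenever $i<j$. This pattern also underlies the hex-chains of Chudnovsky and Seymour \cite{cs5}.

\begin{lemma}\label{lem:circle}
The vertices of $m\ge1$ pairwise far triads can be identified with $\mathbb Z_{3m}$ so that the triads are the residue classes modulo $m$, and $x\perp y$ precisely if $x$ and $y$ have circular distance at least $m$. For every $v\in V(S)$, the set $M(v)$ of non-neighbours of $v$ in $\mathbb Z_{3m}$ is then an arc of $m$ or $m+1$ points.
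\end{lemma}

\begin{proof}
Label the triads so that $1\to j$ for all $j>1$. For distinct $i,j>1$ the vertices $a_i,a_j$ are adjacent, since otherwise $\{c_1,a_i,a_j\}$ is a triad. The same holds for the other two letters, so $i\to j$ or $j\to i$. If $i\to j\to h\to i$ then $\{a_i,b_j,c_h\}$ is a triad, which is impossible. So we can reorder the triads into a cyclic sequence. Put $a_i=i$, $b_i=m+i$, and $c_i=2m+i$.

Two points of $M(v)$ at distance more than $m$ would form a triad with $v$ that meets two of our triads. So all distances in $M(v)$ are at most $m$. Rotate so that $0\in M(v)$, and let $-s$ and $s'$ be the extreme points of $M(v)\subseteq[-m,m]$. Then $s+s'\le m$ or $s=s'=m$, and the latter contradicts (\ref{eq:star}). Thus $M(v)$ lies in an arc of $m+1$ points. By (\ref{eq:star}) it meets every residue class, so it is this arc, possibly without one endpoint.
\end{proof}

\begin{lemma}\label{lem:far}
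A cyclic sequence of length $4N$ contains $N$ pairwise far triads.
\end{lemma}

\begin{proof}
Let $m=4N$. It suffices to show that $T_i$ and $T_j$ are far when $i+4\le j<m$. If they are not, then after rotating the letters there is a triad $\{a_i,b_j,v\}$. The vertex $a_m$ and the vertices $c_h$ with $i<h<j$ are adjacent to both $a_i$ and $b_j$, so they are non-neighbours of $v$. Hence $\{v,c_{i+1},a_m\}$ and $\{v,c_{i+3},a_m\}$ are triads. By (\ref{eq:star}), the first gives $v\perp b_{i+2}$ and the second gives $v\perp a_{i+2}$. Since also $v\perp c_{i+2}$, this contradicts (\ref{eq:star}).
\end{proof}

A {\em cluster} is the vertex set of a connected component of the hypergraph of triads. A vertex in no triad belongs to no cluster.

\begin{lemma}\label{lem:cut}
Given an integer $t\ge2$, we can find in polynomial time a set $Z$ of at most $|V(S)|/t$ vertices such that no cluster of $S-Z$ contains a cyclic sequence of length $148t$.
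\end{lemma}

\begin{proof}
We may assume that $S$ has a triad. We maintain a family of $m$ pairwise far triads, starting with $m=1$. With the notation of Lemma \ref{lem:circle}, the {\em position} of a vertex $v$ is the first point of $M(v)$, taken modulo $m$. The vertices of the $i$th triad of the family have position $i$.

By (\ref{eq:star}), the three arcs belonging to the vertices of any triad cover $\mathbb Z_{3m}$. So the three gaps between their first points are at most $m+1$. They sum to $3m$, so they are at least $m-2$. Hence the positions within a triad differ by at most $2$ in $\mathbb Z_m$.

Suppose that ten pairwise far triads each have a vertex in position $j$. A triad meeting one of them has all its positions within $4$ of $j$. So the ten are far from all but at most nine members of the family, and an exchange enlarges the family. We repeat this, by exhaustive search, until no such ten triads exist.

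If $m\le4t$, let $Z=\emptyset$. Otherwise divide $\mathbb Z_m$ into $t\lfloor m/(2t)\rfloor$ blocks, each of two to four consecutive positions. Let $Z$ consist of the vertices positioned in every $t$th block, choosing the offset that minimizes $|Z|$. No triad can jump over a deleted block. So in either case a cluster of $S-Z$ occupies at most $4t$ positions, and contains at most $36t$ triads that are pairwise far in $S$. Now apply Lemma \ref{lem:far}.
\end{proof}

\subsection{Ladders}

A {\em $\beta$-ladder} is a sequence of disjoint stable sets $I_1\cup\{v_1\},\dots,I_m\cup\{v_m\}$, with $v_i\notin I_i$, such that $v_j$ has no neighbour in $I_i$ for all but at most $\beta m^2$ pairs $i<j$. We call the vertices $v_i$ its {\em guests}. Ladders are useful because a guest can usually be moved to an earlier class.

\begin{lemma}\label{lem:pairs}
Let $\mathcal F$ be a family of disjoint stable sets of size two, each meeting a cluster of size at most $L$. Then at least $|\mathcal F|/(6L)$ of them form a $0$-ladder whose guests lie in such clusters.
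\end{lemma}

\begin{proof}
Choose $m\ge|\mathcal F|/L$ members $\{u_i,v_i\}$ such that the $v_i$ lie in distinct clusters of size at most $L$. Choose a triad through each $v_i$. These triads are pairwise far, so Lemma \ref{lem:circle} applies. Keep at least a third of the pairs, with their vertices $v_i$ in a common arc $J$ of $m$ points. The arc $M(u_i)$ contains $v_i$ and has at least $m$ points. So it contains all of $J$ after $v_i$, or all of $J$ before $v_i$. Keep the pairs of the more common kind, and order them along $J$ in the corresponding direction.
\end{proof}

\begin{lemma}\label{lem:triads}
For all $\beta>0$ and $N$ there is a computable $\delta>0$, independent of $S$, with the following property. If $\mathcal F$ is a family of disjoint triads containing no cyclic sequence of length $N$, then at least $\delta|\mathcal F|$ of them form a $\beta$-ladder.
\end{lemma}

\begin{proof}
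A single triad is a ladder, so we may assume that $\mathcal F$ is large. If $S$ is disconnected, then some component is a clique meeting every triad, and $\mathcal F$ is a $0$-ladder with its guests in that clique. So let $S$ be connected. We will pass a bounded number of times to a subfamily containing a constant proportion of the triads.

\smallskip\noindent{\em Step 1: three cliques.}
Let $v$ lie in a triad, and take an induced path $v,y,x$. Divide the non-neighbours of $v$ into those adjacent to $y$, those adjacent to $x$ but not to $y$, and the rest. The first two sets are cliques by claw-freeness, and the third is a clique since $\alpha(S)\le3$. Doing this for the three vertices of a triad covers $S$ by nine cliques. So we may assume that our triads are $T_i=\{a_i,b_i,c_i\}$, where the vertices with any one letter form a clique.

\smallskip\noindent{\em Step 2: two of the cliques are anticomplete.}
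Call $T_i$ and $T_j$ {\em matched} if the non-edges between them form a perfect matching. In that case $i\to j$ or $j\to i$. A tournament on $2^N$ vertices contains a transitive one on $N$ vertices, so a maximal pairwise matched subfamily has fewer than $2^N$ members. One of its members, say $T_0$, is therefore unmatched with a constant proportion of the triads. By (\ref{eq:star}), each of these has a vertex with two non-neighbours in $T_0$. After permuting letters and passing to a subfamily not containing $T_0$, we may assume that $\{a_h,b_0,c_0\}$ is a triad for every $h$.

If $b_j$ is adjacent to $c_0$, then (\ref{eq:star}) gives $b_j\perp a_h$ for all $h$. So the step is complete if this happens for a third of the indices $j$. The same is true if a third of the $c_j$ are adjacent to $b_0$. We may therefore assume that $b_j\perp c_0$ and $c_j\perp b_0$ for all $j$.

Let $A(v)$ be the set of non-neighbours of $v$ among the vertices $a_h$. If $b_i$ is adjacent to $c_j$, then $A(b_i)=A(c_j)$. Indeed, if $a_h\perp b_i$ then the triad $\{a_h,b_i,c_0\}$ forces $a_h\perp c_j$, and the converse is symmetric. Also $A(b_j)\cup A(c_j)$ contains every $a_h$, by (\ref{eq:star}). So if $A(b_j)=A(c_j)$ for half of the indices, then we keep these, and the $b_j$ are anticomplete to the $a_h$. Otherwise colour the distinct sets $A(v)$ red or blue at random, and keep $j$ if $A(b_j)$ is red and $A(c_j)$ is blue. Some outcome keeps an eighth of the indices, and $b_i\perp c_j$ for all kept $i,j$.

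\smallskip\noindent{\em Step 3: the ladder.}
After renaming, we have $m$ triads with $a_i\perp c_j$ for all $i,j$. Let $A_i$ and $C_i$ be the sets of non-neighbours of $b_i$ among the remaining vertices $a_h$ and $c_h$ respectively. If there were $a\in A_i\setminus A_j$ and $c\in C_i\setminus C_j$, then $b_j$ would be complete to the triad $\{a,b_i,c\}$. Hence $C_i=C_j$ whenever $A_i$ and $A_j$ are incomparable under inclusion.

If at least $\beta m$ indices have the same set $C_i$, then their triads form a $0$-ladder with guests $c_i$. Otherwise at most $\beta m^2$ pairs $A_i,A_j$ are incomparable. Order the triads by nonincreasing $|A_i|$. For a comparable pair $i<j$ we have $a_j\in A_j\subseteq A_i$. So we have a $\beta$-ladder with guests $a_i$.
\end{proof}

\subsection{Constructing the list}

We use the weak regularity lemma of Frieze and Kannan \cite{fk}, in its deterministic form \cite{dkmrs}.

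\begin{lemma}\label{lem:fk}
Let $\zeta>0$, and let $B$ be the adjacency matrix of a graph on $n$ vertices. In time $f(\zeta)n^{O(1)}$ one can partition the vertices into a number of parts bounded by a computable function of $\zeta$, so that some matrix $B'$, constant on each product of two parts, satisfies $|x^T(B-B')y|\le\zeta n^2$ for all $x,y\in[0,1]^n$.
\end{lemma}

Take any refinement of this partition, and let $\rho(x,v)$ be the proportion of the refined part containing $v$ that is adjacent to $x$. For disjoint vertex sets $U,W$ joined by $e(U,W)$ edges, we have
\begin{equation}\label{eq:fk}
\sum_{x\in U,\,v\in W}\rho(x,v)\le e(U,W)+2\zeta n^2.
\end{equation}
Indeed, the left side is $1_U^TBy$, where $y$ is obtained by averaging $1_W$ over each refined part, and $B'y=B'1_W$.

The search in the following proof is a discrete form of the Frank--Wolfe method \cite{fw}. It also uses the familiar device of cutting alternating paths into short pieces, as in \cite{afk}.

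\begin{proof}[Proof of Lemma \ref{lem:list}]
All constants in $O(\cdot)$ are absolute. It suffices to achieve error $O(\sqrt\eps n)$ when $\eps=1/t$ for an integer $t\ge2$ and $n$ is large in terms of $\eps$. Deleting the set $Z$ of Lemma \ref{lem:cut}, or restoring its vertices as singleton classes, changes profiles by $O(\eps n)$. So we may assume that no cluster contains a cyclic sequence of length $148t$.

\medskip\noindent{\bf Cells.}
Take $\delta$ from Lemma \ref{lem:triads} with $\beta=\eps^3/9$ and $N=148t$. Let $\zeta=\eps^4(\eps\delta/3)^2$, and let $r$ be three times the bound on the number of parts in Lemma \ref{lem:fk}. Choose an integer
$$L\ge\max\{1600t^3r,\ 3t^3/\delta\}.$$
A cluster is {\em small} if it has at most $L$ vertices, and {\em large} otherwise. Let $V_0$ be the set of vertices in no large cluster.

For each large cluster $Q$, apply Lemma \ref{lem:fk} to $S[Q]$ with parameter $\zeta$, and refine the partition by $X$ and $Y$. This divides $Q$ into at most $r$ {\em cells}. Also apply the lemma to $S$ with parameter $\eps^4(\eps/(18L))^2$, and refine by $X$, $Y$, and $V_0$. The parts inside $V_0$ are cells too, and their number is at most some $r_0$ depending only on $\eps$. The cells partition $V(S)$. We assume that $n\ge\max\{18Lt^3,100L^2tr_0\}$.

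\medskip\noindent{\bf Packings.}
An {\em item} is a pair $(I,C)$, where $I$ is a nonempty stable set, of one of two kinds:
\begin{itemize}
\item[(a)] $C=\emptyset$, and either $I$ lies in a small cluster, or $|I|\le2$ and $I$ meets no small cluster.
\item[(b)] $C$ is a cell in which at most $\eps|C|$ vertices have a neighbour in $I$, and either $|I|=1$ and $C\subseteq V_0$, or $|I|=2$ and $I\cup C$ lies in a large cluster.
\end{itemize}
An item of kind (b) stands for a colour class consisting of $I$ and one vertex of $C$, to be chosen later. A {\em packing} is a set of items whose sets $I$ are disjoint.

We use vectors with one coordinate for each cell and two final coordinates for the profile. The vector of the item $(I,C)$ has entry $|I\cap C'|$ at the cell $C'$, increased by $1$ if $C'=C$. Its first final entry is $1$. Its second is $1$ if $I\cup C$ meets both $X$ and $Y$, and $0$ otherwise. These entries sum to at most $5$. Let $s(P)$ be the sum of the vectors of the items in a packing $P$. Let $\tau(k,w)$ be the vector with entry $|C|$ at each cell $C$ and final entries $k,w$.

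Give a cell $C$ the weight $\mu_C=|C|+|Q|/r$ if it lies in a large cluster $Q$, and $\mu_C=|C|+n/r_0$ if it lies in $V_0$. Give both final coordinates weight $n$. Define $\langle y,z\rangle=\sum_jy_jz_j/\mu_j$, with norm $\|\cdot\|$. The weights sum to at most $5n$, so
\begin{equation}\label{eq:norm}
\|z\|_1\le\sqrt{5n}\,\|z\|,\qquad\text{and}\qquad \|z\|^2\le\|z\|_1\ \text{ if $|z_j|\le\mu_j$ for all $j$.}
\end{equation}

\medskip\noindent{\bf From a colouring to a packing.}
We claim that for each colouring, with profile $(k,w)$ say, there is a packing $P$ such that
\begin{equation}\label{eq:witness}
0\le s(P)_j\le\mu_j\ \text{ for all $j$},\qquad\|s(P)-\tau(k,w)\|_1=O(\eps n).
\end{equation}
Use an item of kind (a) for every class that permits it. The other classes are triads in large clusters and pairs meeting small clusters.

While at least $\eps|Q|$ of these triads remain in a large cluster $Q$, find a ladder among them by Lemma \ref{lem:triads}. Extract at least a third of it, so that the guests lie all in $X$, all in $Y$, or all in neither. This is an $\eps^3$-ladder of length at least $\eps\delta|Q|/3$. In the same way, while at least $\eps n$ of the pairs remain, use Lemma \ref{lem:pairs} to extract a $0$-ladder of length at least $\eps n/(18L)$. Its guests lie in $V_0$. Discard the at most $2\eps n$ classes that are left.

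Consider an extracted ladder $I_i\cup\{v_i\}$, of length $m$. By our choice of constants, $m\ge t^2$ and the error term of (\ref{eq:fk}) for the relevant partition is at most $2\eps^4m^2$. Take $t$ consecutive blocks $J_1,\dots,J_t$ of indices, each of size $\lfloor\eps m\rfloor\ge\eps m/2$. Put $\rho_{ij}=\sum_{x\in I_i}\rho(x,v_j)$. By (\ref{eq:fk}) and the definition of a ladder,
$$\sum_{h<t}\ \sum_{i\in J_h,\,j\in J_{h+1}}\rho_{ij}\le2\eps^3m^2+2t\eps^4m^2=4\eps^3m^2.$$
By averaging, there are bijections $J_h\to J_{h+1}$ for $h<t$ whose pairs $(i,j)$ have total $\rho_{ij}$ at most $8\eps^2m$. At most $8\eps m$ of these pairs have $\rho_{ij}>\eps$. For each other pair take the item $(I_i,C)$, where $C$ is the cell of $v_j$.

This gives items for all but $10\eps m$ classes of the ladder. Each contributes to the two final coordinates exactly as its original class does, because the guests agree on membership of $X$ and $Y$. The guests used are distinct and lie in no set $I$ of the packing. So the entry of $s(P)$ at a cell counts distinct vertices of that cell, and only $O(\eps n)$ vertices are uncounted in all. This proves (\ref{eq:witness}).

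\medskip\noindent{\bf Finding a packing.}
For each $(k,w)\in\{0,\dots,n\}^2$, put $\tau=\tau(k,w)$ and run the following search, starting from $P=\emptyset$.

Let $g=s(P)-\tau$, and find a packing $P'$ minimizing $\langle g,s(P')\rangle$. The objective is a sum over items, and every set $I$ either lies in a small cluster, or has size at most two and avoids the small clusters. So this takes an exhaustive search in each small cluster and one weighted matching computation, in which singletons are represented by pendant edges.

Outside the small clusters, the two-element sets of $P$ and $P'$ form alternating paths and cycles. Number the items of $P'$ consecutively along each of these, and number its other items arbitrarily. Deleting the items in a random residue class modulo $t$ leaves a packing with expected vector $(1-\eps)s(P')$. Let $P''$ be the outcome minimizing $\langle g,s(P'')\rangle$. Then
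\begin{equation}\label{eq:direction}
\langle g,s(P'')\rangle\le\langle g,(1-\eps)z\rangle
\end{equation}
for every convex combination $z$ of vectors of packings.

The sets $I$ of $P$ and $P''$ form a hypergraph with at most $n$ components. Each component $K$ lies in a small cluster or has at most $4t$ vertices. Switching from $P$ to $P''$ on $K$ gives a packing and changes $s(P)$ by a vector $d_K$, where $\sum_Kd_K=s(P'')-s(P)$. If $K$ lies in a small cluster, then $\|d_K\|_1\le10L$ and only coordinates of weight at least $n/r_0$ change. Otherwise $\|d_K\|_1\le40t$, and all weights are at least $L/r$. In both cases $\|d_K\|^2\le\eps$.

If some switch decreases $\|g\|^2$ by at least $\eps$, make it and repeat with the new $P$. Initially $\|g\|^2\le3n$, so the search stops after at most $3n/\eps$ switches. When it stops, $2\langle g,d_K\rangle+\|d_K\|^2>-\eps$, and hence $\langle g,d_K\rangle>-\eps$, for every $K$. Summing over $K$ and using (\ref{eq:direction}) gives
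\begin{equation}\label{eq:stop}
\|g\|^2\le\langle g,s(P'')-\tau\rangle+\eps n\le\|g\|\,\|(1-\eps)z-\tau\|+\eps n.
\end{equation}

Suppose that $(k,w)$ is obtained by rounding a convex combination of profiles. Let $z$ be the same combination of the vectors given by (\ref{eq:witness}). Then $\|(1-\eps)z-\tau\|_1=O(\eps n)$, and so $\|(1-\eps)z-\tau\|^2=O(\eps n)$ by (\ref{eq:norm}). Now (\ref{eq:stop}) gives $\|g\|^2=O(\eps n)$, and (\ref{eq:norm}) gives
\begin{equation}\label{eq:error}
\|g\|_1=O(\sqrt\eps n).
\end{equation}

\medskip\noindent{\bf From a packing to a colouring.}
Take the sets $I$ of the final packing $P$ as colour classes. For each item $(I,C)$ of kind (b) in turn, add to $I$ an uncoloured vertex of $C$ with no neighbour in $I$. If there is none, say that the item {\em fails}. Finally, make the remaining vertices singleton classes, and put this colouring on the list.

For a cell $C$, let $\phi_C$ be the number of failed items $(I,C)$, and let $\sigma_C$ be the number of vertices of $C$ left for the last step. Then $\phi_C-\sigma_C=g_C$. If $\phi_C>0$, then $\sigma_C\le\eps|C|$ by the definition of an item. So in all cases $\phi_C+\sigma_C\le|g_C|+2\eps|C|$. The profile of our colouring differs from the final entries of $s(P)$ by at most $\sum_C(\phi_C+\sigma_C)$, and hence from $(k,w)$ by at most $\|g\|_1+2\eps n$. By (\ref{eq:error}), the list has the required property. The whole construction takes time $f(\eps)n^{O(1)}$.
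\end{proof}

\section{Conclusion}

The Goldberg--Seymour bound holds for all quasi-line graphs, and every claw-free graph can be coloured asymptotically optimally in polynomial time. The error term in the second result comes from a regularity lemma and tends to zero very slowly. We have not been able to reduce it to an additive constant.

\begin{question}
Can every claw-free graph $G$ be coloured with $\chi(G)+1$ colours in polynomial time?
\end{question}

King and Reed \cite{kr} announced an extension of their asymptotic bound to claw-free graphs with stability number at least four. Theorem \ref{thm:main} suggests an exact version.

\begin{question}
Does every connected claw-free graph with $\alpha\ge4$ satisfy $\chi\le\max\{\omega+1,\lceil\chi_f\rceil\}$?
\end{question}

\end{document}
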